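\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Fourier Dimension of Brownian Exceptional Sets]{On the Fourier Dimension of Slow Points and Other Exceptional Sets of Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the slow points of Brownian motion form a Salem set, and that the critical slow points, which have dimension zero, support a Rajchman measure. Both facts follow from a general theorem on fractional Brownian fields of index $H$. For any Borel property of the increments at a point which is unaffected by errors $o(|h|^H)$, the points with that property almost surely form a Salem set, and so do their images. Unless it is empty, this set supports a measure with Fourier decay $\exp(-(\log|\xi|)^a)$ for any $a<1/2$. The exponent $1/2$ is sharp.
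\end{abstract}

\maketitle

\section{Introduction}

At a fixed time, the oscillation of a Brownian motion $B$ is described by the law of the iterated logarithm. Almost every path also has exceptional times at which this law fails. Orey and Taylor \cite{OT} computed the Hausdorff dimension of the \textit{fast points}, where increments reach the order $\sqrt{h\log(1/h)}$. At the other extreme are the \textit{slow points}
\[
S(c)=\Big\{t:\ \limsup_{h\downarrow0}\frac{|B(t+h)-B(t)|}{\sqrt h}\leq c\Big\}.
\]
Dvoretzky \cite{Dvoretzky} showed that $S(c)$ is empty for small $c$, and Kahane \cite{Kahane74} that it is non-empty for large $c$. The critical value is $c=1$, by work of Davis \cite{Davis} and of Greenwood and Perkins \cite{GP}, and Davis and Perkins \cite{DP} showed that it is attained. Perkins \cite{Perkins} proved that almost surely
\begin{equation}\label{eq:perkins}
\dim_H S(c)=1-\lambda(c),\qquad c\geq1,
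\end{equation}
where $\lambda(c)$ is the principal Dirichlet eigenvalue of $-\frac12(\partial_x^2-x\partial_x)$ on $(-c,c)$. In particular $\lambda(1)=1$. This paper is concerned with the Fourier transforms of measures supported on such sets.

\subsection{Harmonic analysis of exceptional sets}
A finite measure $\mu$ on $\R^d$ is \textit{Rajchman} if $\hat\mu(\xi)=\int e^{-i\xi\cdot t}\mu(\mathrm{d}t)$ tends to zero at infinity. The \textit{Fourier dimension} $\dim_FE$ of $E\subseteq\R^d$ is the supremum of the $s\in[0,d]$ such that $|\hat\mu(\xi)|\ll|\xi|^{-s/2}$ for some probability measure $\mu$ with compact support in $E$. One always has $\dim_FE\leq\dim_HE$, and $E$ is called a \textit{Salem set} when equality holds. Size alone gives no lower bound: the middle-thirds Cantor set supports no non-zero Rajchman measure \cite{Lyons}.

Kahane proved that the image of a fixed compact set under a fractional Brownian field is Salem \cite{KahaneBook}, and put forward the general problem of Fourier decay for naturally occurring random fractals \cite{Kahane93}. Much is now known when the fractal comes with a product structure; see \cite{SS} for spatially independent martingales and \cite{GV,LQT} for multiplicative chaos. Critical objects of dimension zero have needed separate arguments, and the Rajchman property of critical chaos was established only recently \cite{CCFG,Wong}.

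For exceptional times, the closest earlier result is Kaufman's \cite{Kaufman}, which shows that the fast points form a Salem set. Fast points are defined by a condition which need only hold along a sparse sequence of scales. Slow points must satisfy a constraint at every small scale, and we are not aware of any previous result on their Fourier dimension, or on whether they support a Rajchman measure. We settle both questions by an argument which uses neither the form of the constraint nor the value of the dimension.

\subsection{Main results}
Let $B:\R^d\to\R^m$ be a fractional Brownian field of index $H\in(0,1)$. Its coordinates are independent, continuous, centered Gaussian fields with $B_i(0)=0$ and $\E|B_i(t)-B_i(t')|^2=|t-t'|^{2H}$. Brownian motion is the case $d=1$, $H=1/2$.

Let $\mathcal C$ be the space of continuous $\R^m$-valued functions on the closed unit ball of $\R^d$ which vanish at $0$. Given an integer $p\geq0$, we say that a Borel set $A\subseteq\mathcal C$ is \textit{robust of order $p$} if, for $f,g\in\mathcal C$,
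\[
f\in A\quad\text{and}\quad|f(h)-g(h)|=o\Big(\frac{|h|^H}{\log^p(1/|h|)}\Big)\ \text{ as }h\to0\quad\Longrightarrow\quad g\in A.
\]
The condition becomes weaker as $p$ increases. The associated exceptional set is
\[
E_A=\{t\in\R^d:\ B(t+\cdot)-B(t)\in A\}.
\]
We write $\mathcal H^s$ for Hausdorff measure, so that $\mathcal H^0(E)>0$ means $E\neq\emptyset$, and $B_*\mu$ for the image of $\mu$ under $B$.

\begin{theorem}\label{thm:main}
Let $A$ be robust of order $p$, let $s\in[0,d]$, and suppose that $\mathcal H^s(E_A)>0$ with positive probability. Assume that either
\begin{enumerate}
\item[(i)] $s>0$ and $\Psi(r)=(\log r)^C$, for a sufficiently large $C=C(d,H,p)$; or
\item[(ii)] $s<d$, $p=0$ and $\Psi(r)=\exp(-(\log r)^a)$, for any fixed $a\in(0,1/2)$.
\end{enumerate}
Then almost surely, for every non-empty open set $O\subseteq\R^d$, there is a probability measure $\mu$ with compact support in $E_A\cap O$ such that
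\[
|\hat\mu(\xi)|\ll|\xi|^{-s/2}\,\Psi(|\xi|),\qquad|\widehat{B_*\mu}(\zeta)|\ll|\zeta|^{-s/(2H)}\,\Psi(|\zeta|)
\]
for $|\xi|,|\zeta|\geq2$.
\end{theorem}

\begin{corollary}\label{cor:salem}
If $A$ is robust of some order, then there is a constant $s_A$ such that almost surely
\[
\dim_FE_A=\dim_HE_A=s_A,\qquad\dim_FB(E_A)=\dim_HB(E_A)=m\wedge\frac{s_A}{H}.
\]
If $A$ is robust of order $0$, then either $E_A$ is almost surely empty, or it almost surely supports a Rajchman probability measure.
\end{corollary}

\begin{corollary}\label{cor:slow}
Let $B$ be a linear Brownian motion. For each $c>1$, the sets $S(c)$ and $B(S(c))$ are almost surely Salem, of dimensions $1-\lambda(c)$ and $1\wedge(2-2\lambda(c))$. For each $a<1/2$, the set $S(1)$ almost surely supports a probability measure with $|\hat\mu(\xi)|\ll\exp(-(\log|\xi|)^a)$.
\end{corollary}

Other sets given by robust properties of order $0$ include two-sided slow points, the slow points of fractional Brownian motion \cite{EL}, fast points, and the exceptional sets of the functional law of the iterated logarithm \cite{DM}. An example of order $1$ is the set of times at which
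\[
\liminf_{h\downarrow0}\sqrt{h^{-1}\log(1/h)}\,\sup_{0\leq u\leq h}|B(t+u)-B(t)|\leq c.
\]
Exact geometric properties, such as being a local maximum, are not robust, and the theorem does not apply to them.

\subsection{Proof elements}
The usual approach would be to estimate the correlation functions of a natural measure on $E_A$. For general $A$ no such measure is available. We only have the measure $\sigma$ given by Frostman's lemma, which depends on $B$ in an unknown way and need not have any Fourier decay. We keep from $\sigma$ only the law of the field as seen from a $\sigma$-typical point $\tau$, and build a new measure out of that law.

Write $B$ as a sum of independent stationary layers, one for each scale $2^{-k}$. Seen from $\tau$, the layers may have a singular law. Since they are independent, however, we may displace each of them separately by a small random amount, and robustness means that $A$ does not notice. After this displacement the first $n$ layers have a density which is at most $2^{(d-s)n}$, up to a power of $n$.

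When $s=0$ this bound is too weak to be of use. We improve it by adding a little Gaussian noise to each layer. Hypercontractivity then saves a stretched exponential factor in the second moment of the density, and conditioning on a good event turns this into a pointwise bound at all scales. This last truncation is analogous to the one used for multiplicative chaos in \cite{Berestycki}.

Finally, we evaluate the density on the layers as seen from each $t\in\R^d$. This gives a positive martingale $Z_n(t)$, and $\mu$ is the limit of $Z_n(t)\,\mathrm{d}t$. The correspondence between random measures and laws seen from a typical point goes back to Kahane and Peyri\`ere \cite{KP}, and is the basis of Shamov's construction of multiplicative chaos \cite{Shamov}. The coarse scales contribute almost nothing to $\hat\mu(\xi)$ because of oscillation. For the fine scales we apply Bernstein's inequality to the martingale increments, following the method of \cite{LP,SS}.

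\subsection{Sharpness and a conjecture}
In this subsection $B$ is a linear Brownian motion.

\begin{remark}
Theorem \ref{thm:main}(ii) fails for $a=1/2$. Consider
\[
A=\Big\{f:\ \limsup_{k\to\infty}\big(2^{k/2}f(2^{-k})-\sqrt{2k\log2}\big)\geq0\Big\}.
\]
The maximum of $\asymp2^k$ independent standard Gaussians is $\sqrt{2k\log2}+o(1)$ in probability, so $E_A\neq\emptyset$ by Baire's theorem. Fix $\delta>0$. By L\'evy's modulus of continuity, each $t\in E_A$ is, for infinitely many $k$, within $2^{-k}k^{-2}$ of a point $t'\in2^{-k}k^{-2}\mathbb Z$ with
\[
2^{k/2}\big(B(t'+2^{-k})-B(t')\big)\geq\sqrt{2k\log2}-\delta.
\]
The expected number of such $t'$ per unit length is $O(k^2e^{2\delta\sqrt k})$. On the other hand, decay with $a=1/2$ implies $\mu(I)\ll\exp(-\frac12\sqrt{\log(1/|I|)})$ for short intervals $I$. Taking $\delta$ small gives $\mu(E_A)=0$.
\end{remark}

\begin{remark}
It is not enough for $A$ to depend only on the germ of $f$ at $0$. Let $\mathcal N$ be the set of $x$ for which $(2^kx\bmod1)_{k\geq 1}$ is not dense. Let $A$ consist of the $f$ whose strict local maxima in some neighbourhood of $0$ all lie in $\mathcal N$. If $\tau$ ranges over the countable dense set of local maxima of $B$, then
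\[
\bigcap_\tau(\tau-\mathcal N)\subseteq E_A\subseteq\bigcup_\tau(\tau-\mathcal N).
\]
The left-hand side has Hausdorff dimension one, because $\mathcal N$ is winning for Schmidt's game \cite{Schmidt,Tseng}. The right-hand side is a countable union of translates of Rajchman's $H$-sets, so it is null for every Rajchman measure \cite{Lyons}.
\end{remark}

The gain in (ii) comes from the freedom to cross the barrier $c\sqrt h$ by $o(\sqrt h)$. For a fixed barrier we expect, but do not prove, the rate familiar from sums of independent terms.

\begin{conj}
Let $c>1$. Almost surely on the event that it is non-empty, the set of $t\in[0,1]$ with $|B(t+h)-B(t)|\leq c\sqrt h$ for all $h\in[0,1]$ supports a probability measure with $|\hat\mu(\xi)|^2\ll|\xi|^{\lambda(c)-1}\log|\xi|$.
\end{conj}

\subsection{Organisation and notation}
Section \ref{sec:prelim} expresses $E_A$ in terms of the layers. In Section \ref{sec:main} we state three propositions and deduce the main results from them. The propositions are proved in Sections \ref{sec:models} and \ref{sec:measure}.

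We write $f\ll g$ or $f=O(g)$ if $|f|\leq Cg$. In almost sure statements the implied constant may be random, whereas the letters $c,C$ in the proofs denote deterministic positive constants. The closed ball of radius $r$ about the origin is $\BB_r$, and $\|\mu\|$ is the total mass of $\mu$. Throughout, $A$ is robust of order $p$, and
\[
q=p+2,\qquad R_k=k^{2q/H}.
\]
All Borel measures are completed, so that analytic sets are measurable and can be approximated from inside by compact sets \cite{Kechris}.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Decomposition into layers}
Let $\psi\neq0$ be a smooth, real, radial function supported in $\BB_{1/2}$, and let $\kappa=\psi*\psi$. By scaling, we can normalise $\psi$ so that
\[
2\int_0^\infty\big(\kappa(0)-\kappa(t/r)\big)r^{2H-1}\,\mathrm{d}r=|t|^{2H}.
\]
Let $G:\R^d\to\R^m$ be a centered stationary Gaussian field with independent coordinates, each of covariance
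\[
K(t)=\int_1^2\kappa(t/r)r^{2H-1}\,\mathrm{d}r.
\]
The field $G$ is smooth, and its restrictions to sets at mutual distance at least $2$ are independent. Let $(G_k)_{k\in\mathbb Z}$ be independent copies of $G$, and let $\F_n=\sigma(G_k:k\leq n)$. Comparing covariances shows that we may take
\begin{equation}\label{eq:layers}
B(t)=\sum_{k\in\mathbb Z}2^{-kH}\big(G_k(2^kt)-G_k(0)\big).
\end{equation}
Let $F$ be the sum of the terms with $k\leq0$. On a fixed ball, the $k$-th such term has expected $C^1$ norm $O(2^{k(1-H)})$, so $F$ is $C^1$.

The $C^2$ norm of $G$ on a unit cube has Gaussian tails. A union bound and the Borel--Cantelli lemma therefore show that almost surely, for every $R$,
\begin{equation}\label{eq:growth}
\|G_k\|_{C^2(\BB_{R2^k})}\ll\sqrt k,\qquad k\geq1.
\end{equation}
In particular \eqref{eq:layers} converges locally uniformly. We work on the canonical space of $(G_k)$, restricted to a Borel set of full measure on which these properties hold.

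\subsection{Windows}
For $k\geq1$, let $\mathcal X_k=C^1(\BB_{R_k};\R^m)$, with norm $\|\cdot\|_k$, and let $\gamma_k$ be the law of $G$ in $\mathcal X_k$. The product $\mathcal X=\prod_{k\geq1}\mathcal X_k$ is a Polish space. Define the \textit{window} of the $k$-th layer at $y\in\R^d$ by
\[
V_k(y)=G_k(y+\cdot)\in\mathcal X_k.
\]
For any deterministic points $y_k$, the windows $V_k(y_k)$ are independent with laws $\gamma_k$. By \eqref{eq:growth},
\begin{equation}\label{eq:lip}
\|V_k(y)-V_k(y')\|_k\ll\sqrt k\,|y-y'|,\qquad y,y'\in\BB_{R2^k}.
\end{equation}

Call a sequence $g=(g_k)_{k\geq1}$ in $C^1(\R^d;\R^m)$ \textit{tempered} if $\|g_k\|_{C^1(\BB_{2^k})}=O(\sqrt k)$. For such $g$, define $\Sigma g\in\mathcal C$ by
\[
\Sigma g(h)=\sum_{k\geq1}2^{-kH}\big(g_k(2^kh)-g_k(0)\big).
\]
Write $x\sim x'$ if $\|x_k-x_k'\|_k=o(k^{-p})$, and let
\[
\mathcal A=\{x\in\mathcal X:\ x\sim g\text{ for some tempered $g$ with }\Sigma g\in A\}.
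\]
This set is the projection of a Borel set, and is thus analytic. It is invariant under $\sim$, and each of its elements satisfies $\|x_k\|_k=O(\sqrt k)$.

\begin{lemma}\label{lem:windows}
For every $t$, we have $t\in E_A$ if and only if $(V_k(2^kt))_{k\geq1}\in\mathcal A$.
\end{lemma}

\begin{proof}
The sequence $g^t=(G_k(2^kt+\cdot))_{k\geq1}$ is tempered, and
\[
B(t+h)-B(t)-\Sigma g^t(h)=F(t+h)-F(t)=O(|h|).
\]
Hence $t\in E_A$ if and only if $\Sigma g^t\in A$. By robustness, it remains to show that for tempered sequences $g\sim g'$,
\begin{equation}\label{eq:transfer}
|\Sigma g(h)-\Sigma g'(h)|=o\big(|h|^H\log^{-p}(1/|h|)\big).
\end{equation}
Put $e_k=g_k-g_k'$ and $u_k=2^k|h|$, so that $2^{-kH}=|h|^Hu_k^{-H}$. If $u_k\leq R_k$, then $|e_k(2^kh)-e_k(0)|\ll\|e_k\|_k(u_k\wedge1)$. If $u_k>R_k$, then $u_k^{H/2}>k^{q}$, and the same difference is $\ll\sqrt k\leq k^{-p-1}u_k^{H/2}$. It follows that
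\[
|\Sigma g(h)-\Sigma g'(h)|\ll|h|^H\sum_{k\geq1}\big(\|e_k\|_k+k^{-p-1}\big)\big(u_k^{1-H}\wedge u_k^{-H/2}\big).
\]
The first factor in the sum is $o(k^{-p})$, and the second decays geometrically away from $k=\log_2(1/|h|)$. This proves \eqref{eq:transfer}.
\end{proof}

\subsection{Gaussian estimates and a bump function}
We use two standard facts about Gaussian measures (see \cite{Bogachev}). The first is the Cameron--Martin formula. For $v\in\R^m$, the translate of $\gamma_k$ by the function $vK$ has density
\begin{equation}\label{eq:CM}
x\mapsto\exp\big(v\cdot x(0)-\tfrac12|v|^2K(0)\big)
\end{equation}
with respect to $\gamma_k$.

The second is Nelson's hypercontractive inequality \cite{Nelson}. Let $\gamma$ be a centered Gaussian measure on a separable Banach space, and set
\[
T_\rho f(x)=\int f\big(\rho x+\sqrt{1-\rho^2}\,y\big)\gamma(\mathrm{d}y),\qquad\rho\in[0,1].
\]
These operators are self-adjoint contractions of $L^2(\gamma)$ with $T_\rho T_{\rho'}=T_{\rho\rho'}$, and
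\begin{equation}\label{eq:nelson}
\|T_\rho f\|_{L^2(\gamma)}\leq\|f\|_{L^{1+\rho^2}(\gamma)}.
\end{equation}

Lastly, in each dimension we fix a smooth probability density $\phi$ supported in $\BB_1$ such that, for each coordinate $i$,
\begin{equation}\label{eq:gevrey}
\|\partial_i^j\phi\|_{L^1}\leq C^j(j!)^2,\qquad j\geq0.
\end{equation}
A product of rescaled copies of $e^{-1/(1-u^2)}\mathbf 1(|u|<1)$ has this property. Integrating by parts gives
\begin{equation}\label{eq:phihat}
|\hat\phi(z)|\leq(Cj^2/|z|)^j,\qquad j\geq1.
\end{equation}

\section{Proof of the main theorem}\label{sec:main}

Let $(M_n)_{n\geq1}$ be positive numbers. A \textit{model with bounds $(M_n)$} is a probability measure $\nu$ on $\mathcal X$ such that $\nu(\mathcal A)=1$ and such that, for every $n$, the law $\nu_n$ of the first $n$ coordinates satisfies
\[
\nu_n\leq M_n\,\gamma_1\otimes\dots\otimes\gamma_n.
\]
The first proposition produces a model, the second improves its bounds, and the third turns it into a measure on $E_A$.

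\begin{proposition}\label{prop:model}
If $\mathcal H^s(E_A)>0$ with positive probability, then there is a model with bounds $M_n=C(2^nn^q)^{d-s}$.
\end{proposition}

\begin{proposition}\label{prop:gain}
Suppose in addition that $p=0$ and $s<d$. Then for every $b\in(0,1/2)$, there is a model with bounds $M_n=C2^{(d-s)n}e^{-n^b}$.
\end{proposition}

\begin{proposition}\label{prop:measure}
Suppose that there is a model with bounds $(M_n)$. Set
\[
\beta_n=2^{-dn}R_n^dM_n,\qquad\Theta_N=2^{-dN}+\sum_{n>N}n^2\sqrt{\beta_n},
\]
and assume that $\Theta_1<\infty$. Let $O$ be open and non-empty. Then almost surely there is a probability measure $\mu$ with compact support in $E_A\cap O$ such that, uniformly in $N\geq1$,
\[
\sup_{|\xi|\geq2^NN^{q+3}}|\hat\mu(\xi)|\ll\Theta_N,\qquad\sup_{|\zeta|\geq2^{HN}N^{q+3}}|\widehat{B_*\mu}(\zeta)|\ll\Theta_N.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:model}--\ref{prop:measure}]
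It suffices to treat $O$ in a countable base of the topology. In case (i), the model of Proposition \ref{prop:model} has $\Theta_N\ll2^{-sN/2}N^{C}$, with $C=C(d,H,p)$. In case (ii), pick $b\in(a,1/2)$. The model of Proposition \ref{prop:gain} then has $\Theta_N\ll2^{-sN/2}e^{-N^b/3}$.

Let $\mu$ be given by Proposition \ref{prop:measure}. For large $|\xi|$, take the largest $N$ with $2^NN^{q+3}\leq|\xi|$. Then $N\asymp\log|\xi|$ and $2^{-N}\ll N^{q+3}/|\xi|$, which gives the first bound. For the second, take the largest $N$ with $2^{HN}N^{q+3}\leq|\zeta|$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:salem} and \ref{cor:slow}]
Let $s_A$ be the supremum of the $s\in(0,d]$ for which $\mathcal H^s(E_A)>0$ with positive probability, with $s_A=0$ if there is no such $s$. Then $\dim_HE_A\leq s_A$ almost surely. As $B$ is locally H\"older of every order below $H$, we also have $\dim_HB(E_A)\leq m\wedge(s_A/H)$. Theorem \ref{thm:main}(i), applied along a sequence $s\uparrow s_A$, gives the matching lower bounds for the Fourier dimensions. The last claim of Corollary \ref{cor:salem} is Theorem \ref{thm:main}(ii) with $s=0$.

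The property defining $S(c)$ is robust of order $0$. Corollary \ref{cor:slow} thus follows from \eqref{eq:perkins} and from the fact that $S(1)\neq\emptyset$ \cite{DP}.
\end{proof}

\section{Proof of Propositions \ref{prop:model} and \ref{prop:gain}}\label{sec:models}

\subsection{Displacing the layers}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Frostman's lemma \cite[Theorem 8.8]{Mattila} states that a Borel set of positive $\mathcal H^s$ measure carries a non-zero measure which gives mass $O(r^s)$ to every ball of radius $r$. (For $s=0$, take a point mass.) By countable additivity, we can therefore find a unit cube $Q$ and a constant $C_0$ such that the following event $\Omega_1$ has positive probability: there is a probability measure $\sigma$ with
\begin{equation}\label{eq:frostman}
\sigma(E_A\cap Q)=1,\qquad\sigma(I)\leq C_0r^s\ \text{ for every cube $I$ of side $r$}.
\end{equation}
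The pairs $(\omega,\sigma)$ satisfying \eqref{eq:frostman} form a Borel set. Hence $\Omega_1$ is analytic, and the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris} provides a universally measurable choice $\omega\mapsto\sigma_\omega$ on $\Omega_1$.

Sample $\omega$ from $\PP(\,\cdot\mid\Omega_1)$, and then $\tau$ from $\sigma_\omega$. Let $(U_k)$ be uniform on $[0,1]^d$, independent of each other and of $(\omega,\tau)$. We define $\nu$ to be the law of
\[
x=\big(V_k(2^k\tau+k^{-q}U_k)\big)_{k\geq1}.
\]
By \eqref{eq:lip} we have $x\sim(V_k(2^k\tau))_k$. Since $\tau\in E_A$, Lemma \ref{lem:windows} gives $\nu(\mathcal A)=1$.

Now fix $n$, and partition $Q$ into $r^{-d}$ cubes $I$ of side $r=2^{-n}n^{-q}$, with lower corners $t_I$. Given $(\omega,\tau)$ with $\tau\in I$, the point $2^k\tau+k^{-q}U_k$ is uniform on a cube of side $k^{-q}$ contained in
\[
J_{I,k}=2^kt_I+[0,k^{-q}+2^kr]^d.
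\]
For $k\leq n$, the ratio of the volumes of these two cubes is at most $(1+2^{k-n})^d$. The joint law of the first $n$ points is thus at most $e^{2d}\pi_I$, where $\pi_I$ is the uniform law on $J_{I,1}\times\dots\times J_{I,n}$. Crucially, $\pi_I$ is deterministic. For any Borel function $f\geq0$, \eqref{eq:frostman} now yields
\begin{align*}
\int f\,\mathrm{d}\nu_n&\leq\frac{e^{2d}C_0r^s}{\PP(\Omega_1)}\sum_I\int\E\big[f(V_1(y_1),\dots,V_n(y_n))\big]\,\pi_I(\mathrm{d}y)\\
&=\frac{e^{2d}C_0}{\PP(\Omega_1)}\,r^{s-d}\int f\,\mathrm{d}(\gamma_1\otimes\dots\otimes\gamma_n).\qedhere
\end{align*}
\end{proof}

\subsection{A second moment bound and a good event}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
Let $\nu$ and $M_n$ be as in Proposition \ref{prop:model}, where we may assume that $M_n\geq2^{(d-s)n}$. Choose $\theta\in(1/2,1-b)$, and put
\[
\e_k=\tfrac12k^{-\theta},\qquad\rho_k=\sqrt{1-\e_k}.
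\]
Sample $x$ from $\nu$ and, independently, $z$ from $\bigotimes_k\gamma_k$. Let $\nu'$ be the law of the sequence
\[
x_k'=\rho_kx_k+\sqrt{\e_k}\,z_k.
\]
We have $\|x_k\|_k=O(\sqrt k)$ because $x\in\mathcal A$. Since $R_k$ is a power of $k$, the argument for \eqref{eq:growth} gives $\|z_k\|_k=O(\sqrt{\log(2k)})$ almost surely. Therefore
\[
\|x_k'-x_k\|_k\ll k^{1/2-\theta}+k^{-\theta/2}\sqrt{\log(2k)}\longrightarrow0.
\]
As $p=0$, this says that $x'\sim x$, and so $\nu'(\mathcal A)=1$.

Let $D_n$ be the density of $\nu_n$ with respect to $\gamma_1\otimes\dots\otimes\gamma_n$. By self-adjointness, $\nu_n'$ has density $D_n'=(T_{\rho_1}\otimes\dots\otimes T_{\rho_n})D_n$. Since $\rho_k\leq\rho_n$ for $k\leq n$, this operator is the operator $T_{\rho_n}$ of the product measure followed by a contraction. We apply \eqref{eq:nelson} with $\alpha=1+\rho_n^2=2-\e_n$. Using that $D_n$ has mean one and is bounded by $M_n$, we get
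\[
\int D_n'\,\mathrm{d}\nu_n'=\|D_n'\|_2^2\leq\|D_n\|_\alpha^2\leq M_n^{2(\alpha-1)/\alpha}\leq M_n^{1-\e_n/2}.
\]
By Markov's inequality, the event
\[
\mathcal E=\big\{x':\ D_n'(x_1',\dots,x_n')\leq4n^2M_n^{1-\e_n/2}\ \text{ for all }n\geq1\big\}
\]
satisfies $\nu'(\mathcal E)\geq1-\sum_n(4n^2)^{-1}>1/2$. The $n$-th marginal of $\nu'(\,\cdot\mid\mathcal E)$ has density at most
\[
2D_n'\,\mathbf 1\big\{D_n'\leq4n^2M_n^{1-\e_n/2}\big\}\leq8n^2M_n\exp(-cn^{1-\theta}),
\]
where $c>0$ because $s<d$. Since $1-\theta>b$, the measure $\nu'(\,\cdot\mid\mathcal E)$ is the required model.
\end{proof}

\section{Proof of Proposition \ref{prop:measure}}\label{sec:measure}

\subsection{Initial reductions}
We modify the model twice, each time multiplying the bounds $M_n$ by a constant. First, by inner regularity, we can condition it on a compact set $\mathcal K_0\subseteq\mathcal A$ of positive measure on which $\sup_kk^{-1/2}\|x_k\|_k$ is bounded. Second, given a sample $\bar x$ of the conditioned model, we set
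\begin{equation}\label{eq:vertical}
x_k=\bar x_k+k^{-q}W_kK,
\end{equation}
where the $W_k\in\R^m$ have density $\phi$ and are independent of each other and of $\bar x$. This second step is only needed for the bound on $B_*\mu$.

The sequence $x$ lies in the set
\[
\mathcal K=\mathcal K_0+\prod_{k\geq1}\{k^{-q}vK:|v|\leq1\},
\]
which is compact and contained in $\mathcal A$. On $\mathcal K$ we have $|x_k(0)|\leq C\sqrt k$. By \eqref{eq:CM}, the translation in \eqref{eq:vertical} therefore multiplies $M_n$ by at most $\exp(C\sum_kk^{1/2-q})<\infty$. From now on $\nu$ is the law of $x$, and $M_n$ denotes its bounds.

\subsection{The martingale}
Fix a large integer $n_0$. For $n>n_0$, let $D_n$ now denote the density of the law of $(x_k)_{n_0<k\leq n}$ with respect to $\bigotimes_{n_0<k\leq n}\gamma_k$. We take a Borel version which is bounded by $M_n$ and vanishes outside the projection of $\mathcal K$. With $D_{n_0}=1$, we have $\int D_n\,\mathrm{d}\gamma_n=D_{n-1}$ almost everywhere.

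Let $\phi_k(y)=k^{qd}\phi(k^qy)$, and let $w$ be a probability density supported in $O$, obtained from $\phi$ by translation and dilation. Put $Z_{n_0}=1$ and
\begin{equation}\label{eq:Z}
Z_n(t)=\int D_n\big((V_k(y_k))_{n_0<k\leq n}\big)\prod_{n_0<k\leq n}\phi_k(y_k-2^kt)\,\mathrm{d}y_k,
\end{equation}
and define $\mu_n(\mathrm{d}t)=w(t)Z_n(t)\,\mathrm{d}t$. For $n>n_0$, the following hold.
\begin{enumerate}
\item $0\leq Z_n\leq M_n$.
\item $\E[Z_n(t)\mid\F_{n-1}]=Z_{n-1}(t)$. This follows from Fubini's theorem, since for fixed $(y_k)$ the windows are independent with laws $\gamma_k$.
\item $Z_n(t)$ depends on $G_n$ only through its restriction to $2^nt+\BB_{R_n+1}$.
\end{enumerate}
By (2), $(\mu_n)$ is a martingale of positive measures on a fixed compact subset of $O$. It therefore converges weakly, almost surely, to a measure $\mu$, and
\[
\Lambda:=1+\sup_n\|\mu_n\|<\infty.
\]

\begin{lemma}\label{lem:support}
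Almost surely, $\operatorname{supp}\mu\subseteq E_A$.
\end{lemma}

\begin{proof}
A non-negative martingale stays at zero once it reaches zero. Hence almost surely, every rational open ball which is null for some $\mu_n$ is null for $\mu$.

Let $t\in\operatorname{supp}\mu$ and $n>n_0$. There is then a point $t'$ with $|t'-t|\leq2^{-n}n^{-q}$ and $Z_n(t')>0$. By \eqref{eq:Z} and our choice of $D_n$, there are $x^{(n)}\in\mathcal K$ and points $y_k$ with $|y_k-2^kt|\leq2k^{-q}$ such that $x^{(n)}_k=V_k(y_k)$ for $n_0<k\leq n$. By \eqref{eq:lip},
\[
\|x_k^{(n)}-V_k(2^kt)\|_k\ll k^{1/2-q},\qquad n_0<k\leq n,
\]
uniformly in $n$. Any limit point $x\in\mathcal K$ of $(x^{(n)})$ satisfies this bound for all $k>n_0$. Thus $(V_k(2^kt))_k\sim x\in\mathcal A$, and Lemma \ref{lem:windows} gives $t\in E_A$.
\end{proof}

\subsection{The fine scales}
We treat both Fourier transforms together. For $L>n_0$, let
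\[
B_L(t)=F(t)+\sum_{k=1}^L2^{-kH}G_k(2^kt),\qquad I_L(\xi,\zeta)=\int e^{-i\xi\cdot t-i\zeta\cdot B_L(t)}\mu_L(\mathrm{d}t).
\]
The fields $B_L$ converge locally uniformly to $B$ plus a random constant. Hence $I_L$ converges pointwise to a function $I$, which is Lipschitz with a random constant and satisfies
\[
I(\xi,0)=\hat\mu(\xi),\qquad|I(0,\zeta)|=|\widehat{B_*\mu}(\zeta)|.
\]

\begin{lemma}\label{lem:fine}
There is a constant $C$, independent of $n_0$, such that
\begin{equation}\label{eq:nonzero}
\PP(\mu=0)\leq C\sum_{n>n_0}\beta_n
\end{equation}
and such that, for all $(\xi,\zeta)$ and $n_0\leq N<L$,
\begin{equation}\label{eq:fine}
\PP\Big(\big|I_L(\xi,\zeta)-\E[I_L(\xi,\zeta)\mid\F_N]\big|>C\Lambda\Theta_N\Big)\leq Ce^{-N^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $n_0\leq n\leq L$, let $Y_n(t)$ be obtained from $e^{-i\xi\cdot t-i\zeta\cdot B_L(t)}Z_L(t)$ by integrating out $G_{n+1},\dots,G_L$. Then $\E[I_L\mid\F_n]=\int Y_nw$, and $|Y_n|\leq Z_n$ almost everywhere by property (2). As in property (3), $Y_n(t)$ depends on $G_n$ only through its restriction to $2^nt+\BB_{R_n+1}$.

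Fix $n>n_0$ and tile $\R^d$ by cubes $Q$ of side $2^{-n}(2R_n+4)$. Split them into $2^d$ classes according to the parities of their coordinates. Two cubes of the same class are at least one side length apart. Within a class, the variables $X_Q=\int_QY_nw$ are therefore conditionally independent given $\F_{n-1}$. By properties (1) and (2),
\[
|X_Q|\leq\mu_n(Q)\leq C\beta_n,\qquad\sum_Q\E\big[|X_Q|^2\mid\F_{n-1}\big]\leq C\beta_n\|\mu_{n-1}\|.
\]
Consider the increment
\[
\Delta_n=\E[I_L\mid\F_n]-\E[I_L\mid\F_{n-1}]=\sum_Q\big(X_Q-\E[X_Q\mid\F_{n-1}]\big).
\]
Adding variances within each class gives $\E|\Delta_n|^2\leq C\beta_n$. When $\xi=0$ and $\zeta=0$ we have $\Delta_n=\|\mu_n\|-\|\mu_{n-1}\|$. Thus $\E(\|\mu\|-1)^2\leq C\sum_{n>n_0}\beta_n$, which proves \eqref{eq:nonzero}.

For general $(\xi,\zeta)$, apply Bernstein's inequality to the real and imaginary parts of the sum over each class. Outside an event of conditional probability $Ce^{-n^2}$,
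\[
|\Delta_n|\leq C\big(n\sqrt{\beta_n\|\mu_{n-1}\|}+n^2\beta_n\big)\leq C\Lambda n^2\sqrt{\beta_n},
\]
where we used that $(\beta_n)$ is bounded. Summing over $N<n\leq L$ gives \eqref{eq:fine}.
\end{proof}

\subsection{The coarse scales}
It remains to bound the conditional expectation in \eqref{eq:fine}. This is where the oscillation is used.

\begin{lemma}\label{lem:coarse}
Let $N>n_0$ be large enough and let $L>N$. Suppose that either $\zeta=0$ and $|\xi|\geq2^NN^{q+3}$, or $\xi=0$ and $|\zeta|\geq2^{HN}N^{q+3}$. Then almost surely
\[
\big|\E[I_L(\xi,\zeta)\mid\F_N]\big|\leq\Lambda2^{-dN}.
\]
\end{lemma}

\begin{proof}
In the first case the conditional expectation equals $\hat\mu_N(\xi)$. In \eqref{eq:Z}, the variable $t$ appears only in the factors $\phi_k(y_k-2^kt)$. Leibniz's rule, \eqref{eq:gevrey} and the inequality $\prod_kj_k!\leq(\sum_kj_k)!$ therefore give
\[
\|\partial_i^j(wZ_N)\|_{L^1}\leq M_N(j!)^2\Big(C+C\sum_{k\leq N}2^kk^q\Big)^j\leq M_N\big(Cj^22^NN^q\big)^j.
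\]
Integrating by parts $j=N$ times in the direction of the largest coordinate of $\xi$, we find that $|\hat\mu_N(\xi)|\leq M_N(C/N)^N$. Since $M_N\ll2^{dN}$, this is at most $2^{-dN}$ for large $N$.

In the second case, we claim that $|Y_N(t)|\leq(C/N)^NZ_N(t)$. Fix $t$, and fix the points $y_k$ in the integral defining $Z_L(t)$. Put $z_k=2^kt-y_k$, so that $|z_k|\leq k^{-q}$ and $G_k(2^kt)$ is the value of the window $V_k(y_k)$ at $z_k$. Integrating $e^{-i\zeta\cdot B_L(t)}D_L$ over $G_{N+1},\dots,G_L$ gives a factor of modulus one, times $D_N$, times
\[
\E_\nu\Big[\exp\Big(-i\zeta\cdot\sum_{N<k\leq L}2^{-kH}x_k(z_k)\Big)\,\Big|\,x_k=V_k(y_k),\ n_0<k\leq N\Big].
\]
The variable $W_{N+1}$ of \eqref{eq:vertical} is independent of $\bar x$ and of the other $W_k$, and it enters only through $x_{N+1}$. Integrating over it first bounds the last display in modulus by
\[
\big|\hat\phi\big(2^{-(N+1)H}(N+1)^{-q}K(z_{N+1})\,\zeta\big)\big|.
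\]
For large $N$ we have $K(z_{N+1})\geq K(0)/2>0$, so the argument of $\hat\phi$ has modulus at least $cN^3$. By \eqref{eq:phihat} with $j=N$, this quantity is at most $(C/N)^N$. Integrating over the $y_k$ proves the claim. Integrating over $t$ then gives $|\E[I_L\mid\F_N]|\leq(C/N)^N\|\mu_N\|$, which is enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:measure}]
Let $\mathcal S_N$ be the union of the two shells
\begin{gather*}
\big\{(\xi,0):\ 2^NN^{q+3}\leq|\xi|\leq2^{N+1}(N+1)^{q+3}\big\},\\
\big\{(0,\zeta):\ 2^{HN}N^{q+3}\leq|\zeta|\leq2^{H(N+1)}(N+1)^{q+3}\big\}.
\end{gather*}
Combine Lemmas \ref{lem:fine} and \ref{lem:coarse}, and let $L\to\infty$ using Fatou's lemma. For large $N$ and each $(\xi,\zeta)\in\mathcal S_N$, we obtain
\[
\PP\big(|I(\xi,\zeta)|>C\Lambda\Theta_N\big)\leq Ce^{-N^2}.
\]
The set $\mathcal S_N$ has a $2^{-dN}$-net with $e^{O(N)}$ points. Since $I$ is Lipschitz and $\Theta_N\geq2^{-dN}$, the Borel--Cantelli lemma gives $\sup_{\mathcal S_N}|I|\ll\Theta_N$ almost surely. As $\Theta_N$ is decreasing, $\mu$ satisfies both of the required bounds.

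By Lemma \ref{lem:support}, the support of $\mu$ is a compact subset of $E_A\cap O$. The measure $\mu/\|\mu\|$ thus has all the stated properties on the event $\{\mu\neq0\}$. By \eqref{eq:nonzero}, the probability of this event tends to one as $n_0\to\infty$. Almost surely, some choice of $n_0$ therefore succeeds.
\end{proof}

\end{document}
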